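\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}{Question}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\indeg}{indeg}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Sparse graphs of maximum gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendrey (SIAM J. Discrete Math. 2018) constructed $k$-connected graphs of treewidth $k$ whose gonality grows like the square root of the number of vertices. We show that for all sufficiently large $k$, there is an $n$-vertex $k$-connected graph of treewidth $k$ and gonality $t$ if and only if $k\leq t\leq kn/(k+1)$. For every $k\geq 2$ we obtain such graphs with bounded degree and gonality linear in $n$, which answers a question of Rivera Laboy about outerplanar graphs. We also show that connected graphs of genus $g$ and treewidth $k$ have gonality at most $g/2+O(k\log g)$. Thus the first result fails for $k=2$, and Baker's gonality conjecture holds asymptotically for graphs of bounded treewidth.
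\end{abstract}

\section{Introduction}\label{intro}
The gonality $\gon(G)$ of a graph $G$ comes from the theory of divisors on graphs of Baker and Norine \cite{BN,Baker}, and is modelled on the gonality of an algebraic curve. Van Dobben de Bruyn and Gijswijt \cite{DG} proved that it is at least the treewidth $\tw(G)$, and Norine \cite{Norine} asked whether it is also bounded above by a function of the treewidth. Hendrey \cite{Hendrey} showed that it is not, even for graphs that are as highly connected as their treewidth allows.

\begin{thm}[\cite{Hendrey}]\label{hendrey}
If $t\geq k\geq 2$, then some $k$-connected graph of treewidth $k$ has gonality at least $t$.
\end{thm}

Hendrey's graphs are paths with $k-1$ universal vertices added, and they have about $t^2$ vertices. The chains of cycles of gonality $t$ in \cite{CDPR,Hendrey} also have quadratically many vertices. To our knowledge, no family of simple graphs of bounded treewidth was known to have gonality growing faster than $\sqrt n$, where $n$ is the number of vertices. This suggests the first question below. The second was asked by Rivera Laboy \cite[Question 5.2]{RL}, who proved an $O(\sqrt n)$ bound for the scramble number of outerplanar graphs. (The scramble number \cite{HJJS} lies between treewidth and gonality.)

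\begin{qst}\label{mainq}
Which values can the gonality of an $n$-vertex $k$-connected graph of treewidth $k$ take?
\end{qst}
\begin{qst}\label{outerq}
Do $n$-vertex outerplanar graphs have gonality $O(\sqrt n)$?
\end{qst}

Known bounds confine the values in Question \ref{mainq} to the range from $k$ to $kn/(k+1)$; see Lemma \ref{known}. In Section \ref{cliquesection} we prove that for large $k$ there is no other restriction.

\begin{thm}\label{main}
There is an absolute constant $k_0$ such that for all integers $k\geq k_0$, $n$ and $t$, there exists an $n$-vertex $k$-connected graph $G$ with $\tw(G)=k$ and $\gon(G)=t$ if and only if
$$k\leq t\leq \frac{kn}{k+1}.$$
\end{thm}

So for $k\geq k_0$, Theorem \ref{hendrey} holds with gonality exactly $t$ on $t+\lceil t/k\rceil$ vertices, and no connected graph of treewidth $k$ and gonality at least $t$ has fewer vertices. Our proof gives $k_0=2^{1400}$, which we have not tried to optimise. In Section \ref{pathsection} we determine the order of magnitude of the largest gonality for every $k$.

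\begin{thm}\label{linear}
For every integer $k\geq 2$ there exists $c_k>0$ such that for every $n>k$, there is an $n$-vertex $k$-connected graph $G$ with $\tw(G)=k$, maximum degree at most $2k$ and $\gon(G)\geq c_kn$. If $k=2$, then $G$ can be taken to be outerplanar.
\end{thm}

This answers Question \ref{outerq} in the negative. Together, Theorems \ref{main} and \ref{linear} give $n$-vertex $k$-connected graphs of treewidth $k$ and gonality at least $cn$ for all $n>k\geq2$, where $c>0$ is an absolute constant.

It is natural to ask whether Theorem \ref{main} holds for all $k\geq 2$. The answer is ``no'', and the reason involves the {\it genus} $g:=|E(G)|-|V(G)|+1$. Baker \cite{Baker} conjectured that every connected graph of genus $g$ has gonality at most $\lfloor (g+3)/2\rfloor$. This is known for $g\leq 5$ \cite{AR} and for special families such as cactus graphs \cite{Phan}, but remains open in general (see \cite{Manjunath} for a recent account). In Section \ref{orientsection} we prove it up to an error term controlled by the treewidth.

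\begin{thm}\label{upper}
Every connected graph $G$ of genus $g\geq 2$ and treewidth at most $k$ satisfies
$$\gon(G)\leq \frac{g+1}{2}+2(k+1)\lceil\log_2 g\rceil.$$
\end{thm}

The coefficient $1/2$ is best possible, as chains of cycles show \cite{CDPR,Hendrey}. A connected $n$-vertex graph of treewidth 2 has genus at most $n-2$, and hence gonality at most $n/2+O(\log n)$. Thus Theorem \ref{main} fails for $k=2$ and all large $n$. We do not know the least valid $k_0$, nor the best constant $c_k$ for $2\leq k<k_0$.

\section{Preliminaries}\label{prelim}
Graphs in this paper are finite and simple. We write $[n]$ for $\{1,\dots,n\}$, and an {\it interval} is a non-empty set of consecutive integers. For a vector $x$, let $\|x\|$ be its $\ell_1$-norm and let $x(S)$ be the sum of its entries on a set $S$. Let $\one_S$ be the indicator vector of $S$, and let $\one_v:=\one_{\{v\}}$.

The {\it Laplacian} $Q=Q(G)$ of a graph $G$ acts on vectors indexed by $V(G)$ by
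$$(Qf)(v):=\sum_{w\in N(v)}(f(v)-f(w)).$$
The entries of $Qf$ sum to 0, and $f^TQf=\sum_{vw\in E(G)}(f(v)-f(w))^2$. Now let $G$ be connected. A {\it divisor} is a vector $D\in\Z^{V(G)}$. Its {\it degree} is $\deg(D):=D(V(G))$, and it is {\it effective} if it has no negative entry. We write $D\sim D'$, and call $D$ and $D'$ {\it equivalent}, if $D'=D-Qf$ for some $f\in\Z^{V(G)}$. A divisor $D$ {\it reaches} a vertex $v$ if $D-\one_v$ is equivalent to an effective divisor. The {\it gonality} of $G$ is the least degree of a divisor that reaches every vertex. Such a divisor may be taken to be effective.

Let $R(D)$ be the set of all $f\in\Z^{V(G)}$ such that $D-Qf$ is effective. We use the standard fact (see \cite{HMY}) that $R(D)$ is closed under pointwise maximum. Indeed, if $f,f'\in R(D)$ and $f(v)\geq f'(v)$, then $(Q\max(f,f'))(v)\leq (Qf)(v)\leq D(v)$.

The first lemma gives the ``only if'' part of Theorem \ref{main}. Here $\alpha(G)$ is the largest size of an independent set.

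\begin{lem}\label{known}
If $G$ is a connected graph with $n\geq 2$ vertices and treewidth $k$, then $k\leq\gon(G)\leq n-\alpha(G)\leq kn/(k+1)$.
\end{lem}
\begin{proof}
The first inequality is proved in \cite{DG}, and the second is \cite[Proposition 3.1]{DJKM}. The third holds because $G$ is $(k+1)$-colourable.
\end{proof}

Let $P_n^k$ be the graph on $[n]$ in which distinct vertices are adjacent if they differ by at most $k$. A {\it $k$-strip} is a spanning subgraph of $P_n^k$ that contains every edge $\{v,v+k\}$ of $P_n^k$, and in which every vertex lies in a clique of $k+1$ consecutive integers.

\begin{lem}\label{strip}
Let $G$ be obtained from a $k$-strip on $[n]$ by adding any number of new vertices, each with neighbourhood $\{n-k,\dots,n-1\}$. Then $G$ is $k$-connected and $\tw(G)=k$.
\end{lem}
\begin{proof}
The intervals of size $k+1$, together with the closed neighbourhoods of the new vertices, are the bags of a tree decomposition of width $k$. Since $G$ contains $K_{k+1}$, we have $\tw(G)=k$. Let $X$ be a set of fewer than $k$ vertices. Some residue class modulo $k$ in $[n]$ avoids $X$. This class is the vertex set of a path that meets every interval of size $k$ in $[n]$. Every other vertex has a neighbour on this path, so $G-X$ is connected.
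\end{proof}

In a $k$-strip, $v+k$ is the largest neighbour of $v$. So if $H$ is an induced subgraph containing $v$ and $v+k$, then the identity
\begin{equation}\label{rec}
f(v+k)=\deg_H(v)f(v)-(Q(H)f)(v)-\sum_{w\in N_H(v)\setminus\{v+k\}}f(w)
\end{equation}
expresses $f(v+k)$ in terms of $Q(H)f$, the edges at $v$, and earlier values of $f$. Both of our lower bounds use random strips and follow the same plan. We show that if $f$ is far from constant all along an interval and $Qf$ has small norm there, then $Qf$ and a few values of $f$ nearly determine the random choices in that interval. There are few vectors of small norm, so such an $f$ is unlikely to exist. For this we need two elementary lemmas.

\begin{lem}\label{count}
For $0<z<1$, at most $z^{-R}\big(\frac{1+z}{1-z}\big)^N$ vectors $u\in\Z^N$ satisfy $\|u\|\leq R$. In particular, there are at most $2^R3^N$ such vectors.
\end{lem}
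\begin{proof}
We have $\sum_{u\in\Z^N}z^{\|u\|}=\big(\frac{1+z}{1-z}\big)^N$. For the last claim take $z=1/2$.
\end{proof}

\begin{lem}\label{cover}
Let $w$ be a non-negative vector indexed by $[n]$, and let $U\subseteq[n]$ be a union of intervals $I$ with $w(I)\geq\lambda|I|$, where $\lambda>0$. Then $w(U)\geq\lambda|U|/2$.
\end{lem}
\begin{proof}
In a minimal subfamily with union $U$, no point lies in three intervals.
\end{proof}

\section{Powers of Paths and Linear Gonality}\label{pathsection}
In this section we prove Theorem \ref{linear}. Jensen and Rivera Laboy \cite{JRL} showed that $P_n^2$ has gonality 5 for all $n\geq 9$. We show that deleting a sparse random set of edges from $P_n^k$ makes the gonality linear.

Fix $k\geq 2$, and define
$$S:=\sum_{d=1}^kd^2,\qquad \theta:=\Big(1-\frac1{3S}\Big)^{1/k},\qquad \gamma:=\frac1{2k^2},\qquad \eta:=\min\Big\{\frac{\theta^k}{4},\frac{\gamma}{6S}\Big\}.$$
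Choose an integer $\ell>k$ with $6\theta^{\ell-k}/(1-\theta)\leq\gamma/(2S)$. For $n>k$, a {\it site} is a multiple $s$ of $\ell$ with $\ell\leq s\leq n-\ell$. Let $G$ be obtained from $P_n^k$ by deleting the edge $\{s,s+1\}$ with probability $1/2$, independently for each site $s$. Every outcome is a $k$-strip.

Let $J=\{p,\dots,q\}\subseteq[n]$, and let $H$ be a graph on $J$. The {\it gaps} of $J$ are the integers $p,\dots,q-1$, and an edge $uw$ {\it crosses} the gap $j$ if $u\leq j<w$. Let $C(H)$ be the matrix whose $(i,j)$ entry is the number of edges crossing both of the gaps $i$ and $j$. For a vector $f$ indexed by $J$, let $x_j:=f(j+1)-f(j)$, and let $a_j$ be the sum of $f(w)-f(u)$ over all edges $uw$ with $u\leq j<w$. Then
\begin{equation}\label{flow}
a=C(H)x,\qquad a_j=-\sum_{v\leq j}(Q(H)f)(v),\qquad x^TC(H)x=f^TQ(H)f.
\end{equation}
The next lemma is an instance of the exponential decay of inverses of band matrices \cite{DMS}.

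\begin{lem}\label{decay}
If $|J|\geq 3$ and $H=G[J]$ for some outcome $G$, then $C:=C(H)$ is invertible and $|(C^{-1})_{ij}|\leq3\theta^{|i-j|}$ for all gaps $i$ and $j$.
\end{lem}
\begin{proof}
The sum of row $j$ of $C$ is the total length of the edges crossing $j$, which is at most $S$. If $\{s,s+1\}\subseteq J$ is a deleted edge, then $s$ and $s+1$ have a common neighbour $w\in\{s-1,s+2\}$ in $H$, and $x_s^2\leq2(f(s)-f(w))^2+2(f(s+1)-f(w))^2$. Distinct sites use distinct edges here, so $x^Tx\leq3x^TCx$. Hence the eigenvalues of $C$ lie in $[1/3,S]$, and $C^{-1}=S^{-1}\sum_{m\geq0}(I-C/S)^m$. The matrix $(I-C/S)^m$ has spectral norm at most $\theta^{km}$, and its $(i,j)$ entry is 0 if $km<|i-j|$. Therefore $|(C^{-1})_{ij}|\leq S^{-1}\theta^{|i-j|}/(1-\theta^k)=3\theta^{|i-j|}$.
\end{proof}

A gap is {\it quiet} for $f$ in $H$ if $f(u)=f(w)$ for every edge $uw$ of $H$ that crosses it. For $0<\varepsilon<1$, an interval $J$ with $|J|\geq2$ is {\it cheap} if some $f\in\Z^J$ has no quiet gap in $G[J]$ and satisfies $\|Q(G[J])f\|\leq\varepsilon|J|$. For such an $f$, the vector $Q(G[J])f$ is non-zero with sum 0, so $|J|\geq2/\varepsilon$.

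\begin{lem}\label{cheap}
If $\varepsilon$ is sufficiently small in terms of $k$, then each interval $J$ is cheap with probability at most $2^{-|J|/(4\ell)}$.
\end{lem}
\begin{proof}
Let $J=\{p,\dots,q\}$, $N:=|J|$ and $H:=G[J]$. We may assume $N\geq2/\varepsilon$. Suppose that $f$ shows $J$ to be cheap, with $f(p)=0$. Let $E:=Q(H)f$, and let $x$ and $a$ be as above. By \eqref{flow} and Lemma \ref{decay}, we have $|a_j|\leq\varepsilon N$ and $|x_j|\leq6\varepsilon N/(1-\theta)\leq N$ for every gap $j$. The {\it record} of $f$ consists of $E$ and $x_p,\dots,x_{p+k-2}$. By Lemma \ref{count} with $z:=\varepsilon$, the number of possible records is at most
$$(2N+1)^k\Big(\varepsilon^{-\varepsilon}\,\frac{1+\varepsilon}{1-\varepsilon}\Big)^N\leq2^{N/(4\ell)},$$
provided $\varepsilon$ is small.

For each gap $s$, let $\delta_s:=\sum_j\theta^{|j-s|}|a_j-a_s|$. By \eqref{flow}, $\delta_s$ depends only on $E$, and $\sum_s\delta_s\leq2\|E\|\sum_{d\geq1}d\theta^d$. Call a site $s$ {\it usable} if $p+\ell\leq s\leq q-\ell$ and $\delta_s\leq\eta$. At least $N/\ell-3$ sites meet the first condition, so for small $\varepsilon$ at least $N/(2\ell)$ sites are usable.

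Let $s$ be usable. If $a_s=0$, then Lemma \ref{decay} gives $|x_i|\leq3\theta^{-k}\delta_s<1$ whenever $|i-s|<k$. These $x_i$ are integers, so they vanish and $s$ is quiet, a contradiction. Hence $|a_s|\geq1$. Let $\sigma:=a_s/S$. We claim that
\begin{equation}\label{test}
\{s,s+1\}\in E(H)\quad\text{if and only if}\quad|x_s/\sigma-1|\leq\gamma.
\end{equation}
Let $H^+$ be $H$ with the edge $\{s,s+1\}$ added if it is absent, let $C:=C(H^+)$, and let $z:=C^{-1}a$. Let $\one$ be the all-ones vector. Then $0\leq(C\one)_j\leq S$ for all $j$, and $(C\one)_j=S$ if $|j-s|\leq\ell-k$. We have $z-\sigma\one=C^{-1}(a-\sigma C\one)$, and the $j$th entry of $a-\sigma C\one$ is $(a_j-a_s)+\sigma(S-(C\one)_j)$. So by Lemma \ref{decay},
$$|z_s-\sigma|\leq3\delta_s+\frac{6\theta^{\ell-k}}{1-\theta}|a_s|\leq\gamma|\sigma|.$$
If the edge is present, then $x=z$, so $|x_s/\sigma-1|\leq\gamma$. If it is absent, then $Cx=a+x_s\one_s$, and so $z_s=(1-(C^{-1})_{ss})x_s$. By the Cauchy--Schwarz inequality, $(C^{-1})_{ss}\geq1/C_{ss}\geq1/k^2=2\gamma$. Now $|x_s/\sigma-1|\leq\gamma$ would imply $z_s/\sigma\leq(1-2\gamma)(1+\gamma)<1-\gamma$, a contradiction. This proves \eqref{test}.

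Fix a record, and expose the sites in increasing order. The record determines $a$ and the set of usable sites. For a usable site $s$, applying \eqref{rec} at $v=p,\dots,s+1-k$ determines $x_s$ from the record and the choices at earlier sites, since $s+1-k<s$. By \eqref{test}, only one of the two choices at $s$ is then consistent with the record. So each record arises with probability at most $2^{-N/(2\ell)}$, and the union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Choose $\varepsilon$ so small that Lemma \ref{cheap} holds and $\sum_{N\geq2/\varepsilon}N2^{-N/(4\ell)}\leq1/2$. Then each vertex lies in a cheap interval with probability at most $1/2$. Fix an outcome $G$ in which at least $n/2$ vertices lie in no cheap interval. By Lemma \ref{strip}, $G$ is $k$-connected and has treewidth $k$. As a subgraph of $P_n^k$, it has maximum degree at most $2k$ and is outerplanar if $k=2$.

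Let $D$ be an effective divisor that reaches every vertex, and let $v$ lie in no cheap interval. We claim that $D(J)\geq\varepsilon|J|/2$ for some interval $J$ containing $v$. If $D(v)\geq1$, take $J:=\{v\}$. Otherwise there exists $f\in R(D)$ with $(Qf)(v)\neq0$. Cut $[n]$ into intervals at the gaps that are quiet for $f$ in $G$, and let $J$ be the interval containing $v$. Every edge on whose ends $f$ differs lies inside one of these intervals. Hence $Q(G[J])(f|_J)$ agrees with $Qf$ on $J$, we have $|J|\geq2$, and no gap of $J$ is quiet in $G[J]$. Since $J$ is not cheap, the restriction of $Qf$ to $J$ has norm greater than $\varepsilon|J|$. It has sum 0, and $D\geq\max(Qf,0)$, so the claim follows. By Lemma \ref{cover}, $\deg(D)\geq\varepsilon n/8$.
\end{proof}

\section{Chains of Cliques}\label{cliquesection}
In this section we prove Theorem \ref{main}. The graphs are chains of cliques of size $k+1$, with consecutive cliques joined by random bipartite graphs of bounded degree. The last member of the chain is modified to obtain the prescribed values of $n$ and $t$. Let
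$$M:=2^{340},\qquad k\geq k_0:=2^{1400},\qquad\beta:=k^{3/4},\qquad\kappa:=7/\sqrt k.$$
Since $k^{1/4}\geq2^{10}M$, we have
\begin{equation}\label{const}
16M\kappa\leq1,\qquad8M\beta\leq k,\qquad16M\kappa k\leq\beta,\qquad432\kappa k\leq\beta/4.
\end{equation}

Suppose $k\leq t\leq kn/(k+1)$. Let $m:=\lfloor t/k\rfloor$ and $n_0:=t+\lceil t/k\rceil$, so that $n_0\leq n$. Then $n_0=m(k+1)+r$, where $r=0$ if $k$ divides $t$, and $r=t-mk+1\in\{2,\dots,k\}$ otherwise. Partition $[n_0]$ into consecutive intervals $A_1,\dots,A_m$, with $|A_i|=k+1$ for $i<m$ and $|A_m|=k+1+r$. List the elements of $A_i$ in increasing order as $v_{i,0},v_{i,1},\dots$. Construct a random graph $G$ as follows.
\begin{itemize}
\item Join two vertices of the same set $A_i$ if they differ by at most $k$.
\item For $i\in[m-1]$ and $j\in[k]$, choose $d_{i,j}\in[\min\{j,M\}]$ uniformly and independently, and join $v_{i,j}$ to $v_{i+1,j-1},v_{i+1,j-2},\dots,v_{i+1,j-d_{i,j}}$.
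\item Add $n-n_0$ {\it extra} vertices, each with neighbourhood $\{n_0-k,\dots,n_0-1\}$.
\end{itemize}
The edges between $A_i$ and $A_{i+1}$ form {\it link $i$}. Each link has between $k$ and $Mk$ edges, and each vertex meets at most $M$ of them. Let $B_i:=A_i$ for $i<m$, and let $B_m$ consist of $A_m$ and the extra vertices. For $I\subseteq[m]$, let $B_I:=\bigcup_{i\in I}B_i$.

Since $v_{i+1,j-1}=v_{i,j}+k$, the graph $G[[n_0]]$ is a $k$-strip. So $G$ is $k$-connected and has treewidth $k$, by Lemma \ref{strip}. The extra vertices and the elements of $[n_0]$ congruent to $n_0$ modulo $k+1$ form an independent set, whose complement has size $n_0-\lceil n_0/(k+1)\rceil=t$. Hence $\gon(G)\leq t$ by Lemma \ref{known}. It remains to find an outcome with $\gon(G)\geq t$.

We first show that a vector with small Laplacian on $G[B_i]$ is nearly constant on $A_i$.

\begin{lem}\label{poincare}
For all $i\in[m]$ and $f\in\Z^{B_i}$, there is an integer $c$ such that
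$$\sum_{v\in A_i}|f(v)-c|\leq\kappa\,\|Q(G[B_i])f\|.$$
\end{lem}
\begin{proof}
Write $Q$ for $Q(G[B_i])$, and let $\mathcal E:=f^TQf$. Let $K$ be the clique of $k+1$ consecutive vertices of $A_i$ starting at $v_{i,h}$, where $h:=\lfloor(|A_i|-k-1)/2\rfloor$. Every vertex of $B_i\setminus K$ has at least $(k+1)/2$ neighbours in $K$. Let $y$ be obtained from $f$ by subtracting its mean on $K$. Then $(k+1)\sum_{w\in K}y(w)^2$ is the contribution to $\mathcal E$ of the edges inside $K$. So for every set $U\subseteq B_i\setminus K$ of at most $k+1$ vertices,
$$\frac{k+1}2\sum_{u\in U}y(u)^2\leq\sum_{u\in U}\ \sum_{w\in N(u)\cap K}2\big((f(u)-f(w))^2+y(w)^2\big)\leq2\mathcal E.$$
It follows that $y(v)^2\leq4\mathcal E/(k+1)$ for all $v\in B_i$, and that $\sum_{v\in A_i}y(v)^2\leq5\mathcal E/(k+1)$. The first bound gives $\mathcal E=y^TQf\leq2\sqrt{\mathcal E/(k+1)}\,\|Qf\|$, so $\sqrt{\mathcal E}\leq2\|Qf\|/\sqrt k$. Since $|A_i|\leq2(k+1)$, the second gives $\sum_{v\in A_i}|y(v)|\leq\sqrt{10\mathcal E}\leq\kappa\|Qf\|$. Replacing the mean by an integer median of $f$ on $A_i$ does not increase this sum.
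\end{proof}

Link $i$ is {\it flat} for an integer vector $f$ if there is an integer $c$ such that
$$\sum_{v\in A_i\cup A_{i+1}}|f(v)-c|\leq\beta.$$
In this case the sum of $|f(u)-f(w)|$ over the edges $uw$ of the link is at most $M\beta\leq k$. An interval $I=\{p,\dots,q\}\subseteq[m]$ with $p<q$ is {\it bad} if there exists $f\in\Z^{B_I}$ such that none of the links $p,\dots,q-1$ is flat for $f$, and $\|Q(G[B_I])f\|\leq36k(q-p)$. The next lemma is the heart of the proof.

\begin{lem}\label{bad}
The interval $I=\{p,\dots,q\}$ is bad with probability at most $8^{-(q-p)}$.
\end{lem}
\begin{proof}
Let $L:=q-p$ and $H:=G[B_I]$, and suppose that $f$ shows $I$ to be bad. Let $E:=Q(H)f$ and $e:=\|E\|\leq36kL$. For $i\in I$, let $e_i:=\sum_{v\in B_i}|E(v)|$, let $c_i$ be an integer minimising $\sum_{v\in A_i}|f(v)-c_i|$, and let $Y_i$ be this minimum. By adding a constant to $f$, we may assume $c_p=0$.

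For $p\leq i<q$, let $F_i:=c_{i+1}-c_i$ and $X_i:=Y_i+Y_{i+1}$, and let $b_i:=\sum_jd_{i,j}$ be the number of edges in link $i$. Let $a_i$ and $T_i$ be the sums of $f(w)-f(u)$ and of $|f(w)-f(u)|$ respectively, over the edges $uw$ of link $i$ with $u\in A_i$. Set $a_i=T_i=X_i=0$ for $i\in\{p-1,q\}$. Since $E(B_i)=a_{i-1}-a_i$, we have $|a_i-a_{i-1}|\leq e_i$ for $i\in I$. Each vertex meets at most $M$ edges of link $i$, so
\begin{equation}\label{linkerr}
\sum_{uw\text{ in link }i}|f(w)-f(u)-F_i|\leq MX_i.
\end{equation}
Consequently
\begin{equation}\label{aT}
|a_i-b_iF_i|\leq MX_i\qquad\text{and}\qquad T_i\leq|a_i|+2MX_i.
\end{equation}

\medskip\noindent{\it Step 1. For at least $L/2$ links $i$, we have $F_i\neq0$ and $X_i\leq2\beta|F_i|$.}

Let $W_i:=\max\{0,X_i-8\kappa|a_i|\}$. By \eqref{const} and \eqref{aT}, $T_i\leq2|a_i|+2MW_i$. Lemma \ref{poincare} gives $Y_i\leq\kappa(e_i+T_{i-1}+T_i)$ for $i\in I$. So for $p\leq i<q$,
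\begin{align*}
X_i&\leq\kappa(e_i+e_{i+1}+T_{i-1}+2T_i+T_{i+1})\\
&\leq8\kappa|a_i|+3\kappa(e_i+e_{i+1})+2M\kappa(W_{i-1}+2W_i+W_{i+1}).
\end{align*}
Thus $W_i$ is at most the sum of the last two terms. Summing over $i$ gives $\sum W_i\leq6\kappa e+8M\kappa\sum W_i$. By \eqref{const},
\begin{equation}\label{Wsum}
\sum_iW_i\leq12\kappa e\leq432\kappa kL\leq\beta L/4.
\end{equation}
Hence the set $\Gamma$ of links $i\in\{p,\dots,q-1\}$ with $W_i\leq\beta/2$ has size at least $L/2$. For $i\in\Gamma$, \eqref{aT} gives
$$X_i\leq8\kappa|a_i|+\beta/2\leq8\kappa Mk|F_i|+8\kappa MX_i+\beta/2,$$
and so $X_i\leq\beta(|F_i|+1)$ by \eqref{const}. If $F_i=0$, then link $i$ is flat, a contradiction. Since $F_i$ is an integer, $X_i\leq2\beta|F_i|$.

\medskip\noindent{\it Step 2. The links in $\Gamma$ are nearly determined by the flow through them.}

Let $\rho_{i,j}$ be the sum of $f(w)-f(v_{i,j})$ over the neighbours $w$ of $v_{i,j}$ in $A_{i+1}$, so that $a_i=\sum_{j=1}^k\rho_{i,j}$. Let $i\in\Gamma$ and $\varphi:=a_i/b_i$. By \eqref{aT} and Step 1, $b_i|\varphi-F_i|\leq2M\beta|F_i|\leq k|F_i|/2$. Since $b_i\geq k$, we have $|\varphi|\geq|F_i|/2>0$. By \eqref{linkerr},
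$$\sum_j|\rho_{i,j}-d_{i,j}\varphi|\leq MX_i+b_i|\varphi-F_i|\leq4M\beta|F_i|\leq8M\beta|\varphi|\leq k|\varphi|.$$
Therefore
\begin{equation}\label{decode}
a_i\neq0\qquad\text{and}\qquad\sum_{j=1}^k\Big|d_{i,j}-\frac{b_i\rho_{i,j}}{a_i}\Big|\leq k.
\end{equation}
Now regard $\rho_{i,1},\dots,\rho_{i,k}$, and hence $a_i$, as fixed. Two outcomes $(d_{i,1},\dots,d_{i,k})$ that satisfy \eqref{decode} and have the same value of $b_i$ differ by a vector of norm at most $2k$. By Lemma \ref{count}, at most $Mk\cdot12^k\leq2^{5k}$ outcomes satisfy \eqref{decode}. There are at least $M^{k-M}\geq2^{170k}$ equally likely outcomes, so \eqref{decode} holds with probability at most $2^{-165k}$.

\medskip\noindent{\it Step 3. Counting.}

The {\it record} of $f$ consists of $\Gamma$, the restriction of $f$ to $A_p$, and the restriction of $E$ to $A_p\cup\dots\cup A_{q-1}$. By \eqref{Wsum}, the first restriction has norm $Y_p\leq8\kappa|a_p|+W_p\leq20\kappa e\leq e$. So the two restrictions together form an integer vector of norm at most $72kL$ with $(k+1)(L+1)\leq4kL$ entries. By Lemma \ref{count}, there are at most $2^L\cdot2^{72kL}3^{4kL}\leq2^{80kL}$ possible records.

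Fix a record, and expose the links in increasing order. Let $p\leq i<q$. The vertex $v_{i,0}$ meets no edge of link $i$, and the last vertex of $A_i$ is $v_{i,0}+k$. So \eqref{rec} determines $f$ on $A_p\cup\dots\cup A_i$ from the record and the links $p,\dots,i-1$. The same information determines
$$\rho_{i,j}=-E(v_{i,j})+\sum_{w\in N_H(v_{i,j})\setminus A_{i+1}}(f(v_{i,j})-f(w))$$
for all $j$, before link $i$ is exposed. By Step 2, the probability that \eqref{decode} holds for all $i\in\Gamma$ is at most $2^{-165kL/2}$. Hence $I$ is bad with probability at most $2^{80kL-165kL/2}\leq8^{-L}$.
\end{proof}

An exact result requires that all bad intervals be avoided at once. We use the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS} in the following form. Suppose that each event $\mathcal A$ in a finite family is mutually independent of the other events outside a set $N(\mathcal A)$, and that there are numbers $x(\mathcal A)\in(0,1)$ with $\Pr(\mathcal A)\leq x(\mathcal A)\prod_{\mathcal B\in N(\mathcal A)}(1-x(\mathcal B))$ for all $\mathcal A$. Then with positive probability no event occurs.

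\begin{lem}\label{nobad}
Some outcome $G$ has no bad interval.
\end{lem}
\begin{proof}
Whether an interval is bad depends only on the links inside it. Give an interval with $L$ links the weight $4^{-L}$. It shares a link with at most $L+s-1\leq Ls$ intervals having $s$ links, and
$$4^{-L}\prod_{s\geq1}(1-4^{-s})^{Ls}\geq4^{-L}\Big(1-\sum_{s\geq1}s4^{-s}\Big)^L=\Big(\frac5{36}\Big)^L\geq8^{-L}.$$
The result follows from Lemma \ref{bad} and the Local Lemma.
\end{proof}

For the rest of this section, fix such an outcome $G$ and an effective divisor $D$ that reaches every vertex. An index $i\in[m]$ is {\it heavy} if it lies in an interval $I\subseteq[m]$ with $D(B_I)\geq8k|I|$, and is {\it light} otherwise.

\begin{lem}\label{heavy}
If link $i$ is not flat for some $f\in R(D)$, then $i$ and $i+1$ are heavy.
\end{lem}
\begin{proof}
Let $p,\dots,q-1$ be the maximal sequence of consecutive non-flat links that includes link $i$. Let $I:=\{p,\dots,q\}$, $L:=q-p$ and $E:=Q(G[B_I])(f|_{B_I})$. Since $I$ is not bad and $E$ has sum 0, the positive entries of $E$ sum to more than $18kL$. The links leaving $B_I$ are flat, so $E$ differs from the restriction of $Qf$ to $B_I$ by a vector of norm at most $2k$. Since $D\geq\max(Qf,0)$, we obtain $D(B_I)\geq18kL-2k\geq8k(L+1)$.
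\end{proof}

Let $t_i:=k$ for $i<m$, and let $t_m:=t-(m-1)k$. Then $\sum t_i=t$ and $t_i\leq2k-1$ for all $i$. The next lemma extends the familiar argument that $\gon(K_{k+1})\geq k$ to an entire interval of light indices.

\begin{lem}\label{light}
Let $I$ be an interval of light indices, and let $b\in\{0,1,2\}$ be the number of links leaving $B_I$. Then $D(B_I)\geq\sum_{i\in I}t_i-bk$.
\end{lem}
\begin{proof}
We claim that for every $f\in R(D)$ there is an integer $c$ such that, for each $i\in I$, $f$ equals $c$ on all but at most $\beta$ vertices of $A_i$. If $m\geq2$, then every link meeting $B_I$ is flat by Lemma \ref{heavy}, and the claim follows since $2\beta<k$. If $m=1$, then $\|Qf\|\leq2\deg(D)<16k$, and the claim follows from Lemma \ref{poincare}. The integer $c$ is unique, and we call it the {\it level} of $f$.

Let $R_0$ be the set of elements of $R(D)$ of level 0. It contains 0, and it is finite, since $f\in R_0$ is determined by the effective divisor $D-Qf$. The pointwise maximum of two elements of $R_0$ lies in $R(D)$ and vanishes on all but at most $2\beta$ vertices of $A_i$, for $i\in I$. Since $3\beta<k$, it lies in $R_0$. So $R_0$ has a greatest element $f^*$. Let $D^*:=D-Qf^*$. The links leaving $B_I$ are flat for $f^*$, so $D(B_I)\geq D^*(B_I)-bk$. As $D^*$ is effective, it suffices to prove that $D^*(A_i)\geq t_i$ for each $i\in I$.

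Call $v\in A_i$ a {\it hole} if $D^*(v)=0$. Let $v$ be a hole. Since $D$ reaches $v$, there exists $f\in R_0$ with $(D-Qf)(v)\geq1$. Let $h:=f^*-f\geq0$, so that $D-Qf=D^*+Qh$. Let $S:=\{w\in A_i:h(w)>0\}$. Then $|S|\leq2\beta\leq k-2$, and $v\in S$ because $(Qh)(v)\geq1$. For $w\in A_i\setminus S$ we have
$$0\leq(D^*+Qh)(w)\leq D^*(w)-|N(w)\cap S|.$$
Thus $S$ contains every hole adjacent to $v$, and $D^*(A_i)$ is at least the number of edges between $S$ and $A_i\setminus S$. Since $G[A_i]$ has minimum degree $k$, this number is at least $|S|(k+1-|S|)$.

Suppose $|A_i|=k+1$, so that $t_i=k$. If there is no hole, then $D^*(A_i)\geq k+1$. Otherwise $D^*(A_i)\geq|S|(k+1-|S|)\geq k$.

Now suppose $|A_i|>k+1$, so that $i=m$ and $t_i=|A_i|-2$. We may assume that there are at least three holes. Since $A_i$ is the union of two cliques, we can choose $v$ adjacent to another hole $u$, and then $u,v\in S$. If $|S|\geq3$, then $D^*(A_i)\geq3(k-2)\geq t_i$. Otherwise $S=\{u,v\}$. Only the first and last vertices of $A_i$ have degree $k$ in $G[A_i]$, and they are not adjacent. So the degrees of $u$ and $v$ in $G[A_i]$ sum to at least $2k+1$, and $D^*(A_i)\geq2k-1\geq t_i$.
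\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{known} and the discussion before Lemma \ref{poincare}, it remains to show that $\deg(D)\geq t$. Partition $[m]$ into maximal intervals of heavy indices and maximal intervals of light indices. A heavy part $I$ is a union of intervals $I'$ with $D(B_{I'})\geq8k|I'|$. So by Lemma \ref{cover},
$$D(B_I)\geq4k|I|\geq\sum_{i\in I}t_i+2k.$$
Add these inequalities to those given by Lemma \ref{light} for the light parts. Every link leaving a light part enters a heavy part, and at most two links enter each heavy part. Hence $\deg(D)\geq\sum_it_i=t$.
\end{proof}

\section{Separators and Orientations}\label{orientsection}
In this section we prove Theorem \ref{upper}. We split the graph into two parts of nearly equal genus, and find a divisor that can be moved into either part.

Let $G$ be a connected graph of genus $g$ with at least one edge. A {\it split} of $G$ is a triple $(E_1,E_2,X)$, where $E_1$ and $E_2$ are disjoint sets with union $E(G)$, and $X$ is a non-empty set of vertices containing every vertex that meets both $E_1$ and $E_2$. Let $V_i$ be the set of vertices outside $X$ that meet $E_i$, and let $w_i:=|E_i|-|V_i|$. Note that $w_1+w_2-|X|=g-1$. For an orientation $O$ of $E_i$, let $D_O:=\indeg_O-\one_{V_i}$, which is a divisor of $G$ of degree $w_i$.

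The next lemma uses reversals of directed cuts and paths, a technique from \cite{ABKS,Backman}. Part (b) is a theorem of An, Baker, Kuperberg and Shokrieh \cite{ABKS}; we include the short derivation.

\begin{lem}\label{orient}
\begin{enumerate}
\item[(a)] For every split and every orientation $O$ of $E_i$, the divisor $D_O+\one_X$ reaches every vertex of $V_i\cup X$.
\item[(b)] Every divisor of degree $g-1$ is equivalent to $\indeg_O-\one_{V(G)}$ for some orientation $O$ of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be the set of vertices of $V_i$ to which there is no directed path from $X$ in $O$. Every edge of $G$ with exactly one end in $A$ belongs to $E_i$ and is directed away from $A$. Reversing these edges replaces $D_O$ by $D_O+Q\one_A$. If $A\neq\emptyset$, it also makes $A$ smaller, since $G$ is connected. So there is an orientation $O'$ with $D_{O'}\sim D_O$ in which every vertex of $V_i$ is the end of a directed path from $X$. In particular, $D_{O'}$ is effective.

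Let $v\in V_i\cup X$. Reversing a (possibly trivial) directed path in $O'$ from some $x\in X$ to $v$ gives an orientation $O''$ with
\begin{equation}\label{shift}
D_{O''}\sim D_O+\one_x-\one_v.
\end{equation}
By the first paragraph, $D_{O''}$ is equivalent to an effective divisor. Hence so is $D_O+\one_X-\one_v$, which proves (a).

Now apply \eqref{shift} to the split $(E(G),\emptyset,\{x\})$, for each vertex $x$. It shows that the set of equivalence classes of the divisors $\indeg_O-\one_{V(G)}$ is closed under adding $\one_x-\one_v$, for all vertices $x$ and $v$. These divisors have degree $g-1$, so (b) follows.
\end{proof}

\begin{lem}\label{split}
For every split of $G$, we have $\gon(G)\leq\max\{w_1,w_2\}+|X|$.
\end{lem}
\begin{proof}
Assume $w_1\geq w_2$, and fix $x\in X$. Let $K(v)$ be the number of edges of $E_2$ at $v$, minus 2 if $v\in V_2$. Then $\deg(K)=2w_2$, and $K=D_O+D_{\overline O}$ for every orientation $O$ of $E_2$ with reverse $\overline O$. The divisor $K+(w_1-w_2)\one_x-\one_X$ has degree $g-1$. By Lemma \ref{orient}(b), it is equivalent to $D_{O_1}+D_{O_2}-\one_X$ for some orientations $O_1$ of $E_1$ and $O_2$ of $E_2$. Therefore
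$$D_{O_1}+\one_X\sim D_{\overline{O_2}}+\one_X+(w_1-w_2)\one_x.$$
By Lemma \ref{orient}(a), the left side reaches $V_1\cup X$ and the right side reaches $V_2$. Both have degree $w_1+|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Deleting a vertex of degree 1 preserves the genus, does not increase the treewidth and does not decrease the gonality. So we may assume that $G$ has minimum degree at least 2. Give each edge $uv$ the weight $\mu(uv):=1-1/\deg(u)-1/\deg(v)$. These weights lie in $[0,1)$ and sum to $g-1$. Every split satisfies $w_i\leq\mu(E_i)+|X|$.

We maintain disjoint sets $E_1$, $F$ and $E_2$ with union $E(G)$ such that
$$\mu(E_1)<\frac{g-1}2\leq\mu(E_1)+\mu(F),$$
together with a set $X$ containing every vertex that meets two of them. Initially $F=E(G)$ and the other sets are empty. Fix a tree decomposition of width at most $k$ with non-empty bags, and assign each edge to a node whose bag contains both its ends. Perform the following step $\lceil\log_2g\rceil$ times.

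Choose a node such that each component of the tree left by deleting it is assigned edges of $F$ of total weight at most $\mu(F)/2$. Let $S$ be its bag, and add $S$ to $X$. Partition $F$ into classes: for each component of $G-S$, the edges of $F$ meeting it form a class, and each edge of $F$ inside $S$ forms a class by itself. Each class has weight at most $\max\{1,\mu(F)/2\}$, and every vertex meeting two classes lies in $S$. Move the classes into $E_1$ one at a time, until the next class would raise $\mu(E_1)$ to at least $(g-1)/2$. Let that class be the new $F$, and move the remaining classes into $E_2$.

At the end, $\mu(F)\leq1$ and $1\leq|X|\leq(k+1)\lceil\log_2g\rceil$. Now $(E_1\cup F,E_2,X)$ is a split in which both edge sets have weight at most $(g+1)/2$. By Lemma \ref{split}, $\gon(G)\leq(g+1)/2+2|X|$, as required.
\end{proof}

\end{document}
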